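\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\floatname{algorithm}{Procedure}

\newtheorem{definition}{Definition}
\newtheorem{property}{Property}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}

\begin{document}
\title{An Output-Sensitive Incremental Algorithm for the Explicit Voronoi Diagram of Arbitrary Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Inserting a site into a planar Voronoi diagram may move linearly many vertices, yet only $O(\sqrt n)$ edges, amortized, have to be linked or cut in the graph of the diagram. For arbitrary points, the fastest known algorithm that maintains this graph takes $\widetilde O(n^{3/4})$ amortized time per insertion. We close the gap up to logarithmic factors. We give a deterministic online algorithm with $O(\sqrt n\log^{9/2}n)$ amortized insertion time, and a sequence of points that requires $\Omega(\sqrt n)$ links and cuts per insertion. The algorithm is also output-sensitive: on every input it spends $O(\log^7 n)$ amortized time per insertion and per necessary link or cut. Such a guarantee was known only for points in convex position. The upper bounds extend to farthest-point Voronoi diagrams, power diagrams, and three-dimensional convex hulls. Our method treats the vertices created by one insertion as a single convex cluster, which is refined only on demand.
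\end{abstract}

\section{Introduction}
\label{sec:intro}

The \emph{Voronoi diagram} of a set of point \emph{sites} divides the plane into cells according to which site is nearest. Its vertices and edges form a planar graph. We study how to maintain this graph \emph{explicitly}, as an adjacency structure that can be traversed in constant time per edge, while sites are inserted one at a time. The sites and their order are arbitrary and are not known in advance. The graph is modified by \emph{links} and \emph{cuts}, that is, by adding and removing edges. The coordinates of a vertex are not stored, but they can be recovered in logarithmic time.

Let $n$ be the number of insertions. Let $K$ be $n$ plus the total number of times that a cell changes its number of sides. Up to a constant factor, $K$ is the number of insertions plus the least number of links and cuts that they require (Property~\ref{prop:cost}).

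The problem is of interest because the geometry of the diagram can change much faster than its graph. Every new cell may have linearly many sides, so coordinates cannot be kept up to date in sublinear time. A large new cell, however, often takes over long stretches of boundary from older cells. Along such a stretch all vertices move, but the graph stays the same. The difficulty is to find the few places where the graph does change without walking along the stretches.

\subsection{Previous Work}

If the sites arrive in random order, an insertion makes $O(1)$ expected changes~\cite{CS}. Aronov et al.~\cite{Aronov} introduced the link-and-cut measure. They showed that $O(\log n)$ amortized changes suffice when the sites are in convex position and arrive in their circular order; see also Pettie~\cite{Pettie}.

Allen, Barba, Iacono and Langerman~\cite{ABIL} proved that $O(\sqrt n)$ amortized changes suffice for arbitrary sites in arbitrary order, so $K=O(n^{3/2})$. They gave a matching lower bound for the \emph{flarb}, a graph operation that models an insertion. They also gave an algorithm that spends $O(\log^7 n)$ time per change, and hence $O(\sqrt n\log^7 n)$ amortized time per insertion. That algorithm requires the sites to be in convex position, as it relies on the diagram being a tree.

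For arbitrary sites, the first sublinear algorithm is due to Arseneva, Iacono, Koumoutsos, Langerman and Zolotov~\cite{AIKLZ}. It takes $\widetilde O(n^{3/4})$ amortized time per insertion, where $\widetilde O$ hides polylogarithmic factors. To our knowledge this has remained the best bound. It exceeds the number of changes by a factor of $n^{1/4}$ in the worst case. It is also not output-sensitive, since every insertion examines all large cells.

Nearest-neighbor queries can be supported with polylogarithmic updates~\cite{Chan10,Chan20,IN}. These data structures split the sites into groups and never form the graph of the whole diagram. We use the structure of Chan~\cite{Chan20} as a subroutine, as the earlier algorithms~\cite{ABIL,AIKLZ} use versions of it.

\subsection{Our Contribution}

We give a deterministic online algorithm that performs any $n$ insertions in total time
\[
O\bigl(\min\{\,K\log^7 n,\ \ n^{3/2}\log^{9/2}n\,\}\bigr).
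\]
The first bound makes the algorithm optimal on every input sequence, up to a polylogarithmic factor. The second improves the $\widetilde O(n^{3/4})$ insertion time of~\cite{AIKLZ} to $\widetilde O(\sqrt n)$. We also give sequences of points, rather than abstract flarbs, with $K=\Omega(n^{3/2})$. The amortized complexity of the problem is therefore $\sqrt n$, up to logarithmic factors.

Our starting point is the incremental construction of the Hausdorff Voronoi diagram by Cheilaris, Khramtcova, Langerman and Papadopoulou~\cite{CKLP}. There, a site is a convex \emph{cluster} of unbounded size. A cluster is one object in a dynamic search structure, and it is queried through a balanced decomposition instead of being scanned. A new region is traced from what the search finds. The analysis uses the fact that the diagram of non-crossing clusters has linear size.

We apply this scheme to the vertices of the diagram instead of its sites. After lifting to $\R^3$, the vertices created by one insertion form a convex polygon, which we call a cluster. A later insertion affects a cluster exactly when the farthest remaining vertex of the cluster, in the direction normal to the new plane, lies beyond that plane. Three difficulties arise.
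\begin{itemize}
\item[(a)] A cluster is too large to be entered into a search structure vertex by vertex. We enter enclosing polygons of constant size, and split one only when a new plane passes through it. Such a split may find nothing to delete. We bound these splits by the linear size of certain auxiliary polytopes whose faces contain the clusters.
\item[(b)] An insertion that changes the graph very little may affect many clusters. We show that this cannot happen often.
\item[(c)] The deleted vertices are reported as long paths. The edges that join two such paths must be found without scanning the paths.
\end{itemize}
Enclosing a convex chain by its chord and its extreme edges is familiar from the hierarchies of Dobkin and Kirkpatrick~\cite{DK}. Representing a diagram of convex polygons independently of their sizes goes back to McAllister et al.~\cite{MKS}. For~(b) we adapt an argument of Brodal and Fagerberg~\cite{BF} on orientations of sparse graphs; a related use of it is the flipping game of Kaplan and Solomon~\cite{KS}.

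Section~\ref{sec:prelim} fixes the notation and the representation of the diagram. Section~\ref{sec:algorithm} outlines the algorithm. Section~\ref{sec:decomp} describes the search structure, and Section~\ref{sec:tracing} the update of the graph. Section~\ref{sec:analysis} proves the upper and lower bounds, and Section~\ref{sec:discussion} lists open problems.

\section{Preliminaries}
\label{sec:prelim}

We work with convex polytopes in the real RAM model. Let $P_0$ be a tetrahedron in $\R^3$, let $h_1,\dots,h_n$ be closed halfspaces, and let $P_t=P_{t-1}\cap h_t$. \emph{Step $t$} turns $P_{t-1}$ into $P_t$. We assume that $P_t\neq\emptyset$ and that the plane $\partial h_t$ contains no vertex of $P_{t-1}$. Then every $P_t$ is a simple polytope with at most $n+4$ faces and $2n+4$ vertices. The word \emph{face} always means a two-dimensional face. The face on $\partial h_t$ has \emph{index} $t$, and the faces of $P_0$ have indices $-3,\dots,0$. We identify a face with its index.

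This setting includes the Voronoi diagram of sites $p_1,p_2,\dots$ of which no three are collinear and no four are cocircular. Consider the cone of points $(x,z,w)\in\R^2\times\R\times\R$ with
\[
w\ge 0\qquad\text{and}\qquad z-2\langle p_i,x\rangle+|p_i|^2w\ge0\quad\text{for all }i .
\]
Its section by $w=1$ is the usual lifting of the diagram. The linear form $w$ and the forms of the first three sites are linearly independent. In the hyperplane where these four forms sum to $1$, they define a tetrahedron $P_0$, and each further site defines a halfspace. The graph of the resulting polytope is the graph of the Voronoi diagram, with the unbounded edges joined by a cycle at infinity. Farthest-point diagrams and power diagrams are obtained by reversing the inequalities of the sites and by changing the coefficients of $w$, respectively. For points in $\R^3$, no four coplanar, polarity about an interior point of the first tetrahedron gives the dual graph of the convex hull.

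A vertex of $P_{t-1}$ outside $h_t$ \emph{dies} at step $t$, and a vertex of $P_t$ that is not a vertex of $P_{t-1}$ is \emph{born} at step $t$. Let $D_t$ be the set of dying vertices. An edge of $P_{t-1}$ is \emph{dead} if both its endpoints die, and \emph{crossed} if exactly one does. A face \emph{vanishes} if all its vertices die.

Write $h_t=\{g_t\le 0\}$ with $g_t$ affine. During step $t$ we compare vertices by \emph{height}: first by $g_t$, and in case of a tie lexicographically by their coordinates. On the vertices of $P_{t-1}$, this order agrees with that of a generic linear function. The following facts are standard consequences of convexity.

\begin{property}
\label{prop:convex}
\begin{itemize}
\item[(a)] Along the boundary of a face, the height has one local maximum, the \emph{top}, and one local minimum, the \emph{bottom}. A face vanishes if and only if its bottom dies.
\item[(b)] The set $D_t$ induces a connected subgraph. The dying vertices of a face that does not vanish form a path on its boundary.
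\item[(c)] One vertex is born on each crossed edge, and these are the vertices of face $t$. Two of them are adjacent if and only if their crossed edges lie on a common face.
\end{itemize}
\end{property}

A face that loses $c\ge1$ vertices and does not vanish gains two new ones. Its size therefore stays the same exactly when $c=2$.

\begin{definition}
A face of $P_{t-1}$ that has a dying vertex is \emph{preserved} at step $t$ if it has exactly two, and \emph{changed} otherwise. Let $k_t$ be one plus the number of changed faces, and let $K=\sum_{t=1}^n k_t$.
\end{definition}

\begin{property}[{\cite[Section~2.1]{ABIL}}]
\label{prop:cost}
The least number of links and cuts that perform step $t$ is at least $(k_t-1)/2$ and at most $O(k_t)$.
\end{property}

We use Property~\ref{prop:cost} only to interpret our bounds.

\paragraph{Representation.}
Each vertex is a record that points to its three neighbors in cyclic order. It also has three \emph{corners}, one for each incident face. A face keeps its corners, in boundary order, in a balanced tree with parent pointers and subtree sizes. The index and the plane of the face are stored at the root. These trees support splitting, joining, and access by rank in $O(\log n)$ time. The three faces of a vertex, and hence its coordinates, are found in $O(\log n)$ time. The top and the bottom of a face are found by binary search in $O(\log^2n)$ time.

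The only nontrivial data structure that we take from the literature is the following.

\begin{lemma}[Chan~{\cite[Section~4]{Chan20}}]
\label{lem:chan}
A set of at most $N$ points in $\R^3$ can be maintained deterministically in $O(N\log N)$ space, with $O(\log^2N)$ amortized time per insertion and $O(\log^4N)$ amortized time per deletion, so that a point that is extreme in a query direction can be found in $O(\log^2N)$ time.
\end{lemma}

The points that we store may be coplanar or coincide. We perturb them symbolically inside this structure, which is harmless because a point that is extreme after the perturbation is extreme before it.

\section{An Incremental Algorithm}
\label{sec:algorithm}

For $s\ge1$, the \emph{cluster} $C_s$ is the set of vertices born at step $s$. If it is not empty, it is the vertex set of a convex polygon in $\partial h_s$. A cluster is a fixed set of points: it does not change when some of them die. Every vertex, other than the four vertices of $P_0$, belongs to exactly one cluster.

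\begin{property}
\label{prop:cluster}
A vertex of $C_s$ lies on face $s$ and on two faces of smaller index. Consecutive vertices of $C_s$ remain consecutive on face $s$ as long as none of them dies.
\end{property}

The first statement follows from Property~\ref{prop:convex}c. The second holds because an edge is unaffected by a step in which both its endpoints survive.

\begin{definition}[Conflict query]
Given $h_t$, report a partition of $D_t$ into paths. Each path must consist of consecutive vertices of one cluster, or of a single vertex of $P_0$. A path is given by its first vertex, its face, and its length.
\end{definition}

Step $t$ has three parts.
\begin{enumerate}
\item Answer the conflict query for $h_t$ (Section~\ref{sec:decomp}). If $D_t=\emptyset$, stop.
\item From the reported paths, trace face $t$ and update the graph (Section~\ref{sec:tracing}).
\item Enter $C_t$ into the search structure as one object.
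\end{enumerate}
No part enumerates $D_t$ or $C_t$, either of which may have size $\Theta(n)$.

\section{Cluster Decomposition}
\label{sec:decomp}

List the vertices of a cluster in boundary order, starting anywhere. This list is the \emph{root piece} of the cluster. A piece with $m\ge2$ vertices has two \emph{children}: its first $\lceil m/2\rceil$ vertices and its last $\lfloor m/2\rfloor$ vertices. The pieces of a cluster thus form a binary tree with at most $\lambda=O(\log n)$ levels, and the pieces on one level are disjoint. The tree is never built in full. We regard the vertices of $P_0$ as four additional pieces, with one vertex each.

\begin{definition}[Enclosure]
Let $\sigma=(v_1,\dots,v_m)$ be a piece. If $m\le3$, its \emph{enclosure} $E(\sigma)$ is the convex hull of $\sigma$. If $m\ge4$, take in the plane of $\sigma$ the three closed halfplanes that contain $\sigma$ and are bounded by the lines $v_1v_2$, $v_{m-1}v_m$ and $v_1v_m$. Then $E(\sigma)$ is the intersection of these halfplanes with $P_0$.
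\end{definition}

An enclosure is a convex polygon with at most seven vertices, and it contains its piece. It can misrepresent the piece only in directions in which the piece is extreme in its cluster.

\begin{lemma}
\label{lem:extreme}
Let $\sigma$ be a piece of $C_s$, and let $g$ be an affine function with $\max_{E(\sigma)}g>\max_\sigma g$. Then every vertex that maximizes $g$ over $C_s$ belongs to $\sigma$.
\end{lemma}

\begin{proof}
Let $\sigma=(v_1,\dots,v_m)$ and $\mu=\max_\sigma g$. The hypothesis implies $m\ge4$. Choose $y\in E(\sigma)$ with $g(y)>\mu$, and suppose that a vertex $w\in C_s\setminus\sigma$ maximizes $g$ over $C_s$. Then $g(w)\ge\mu$.

The vertex $w$ lies strictly on the side of the line $v_1v_m$ opposite to $\sigma$. Hence the segment $wy$ meets this line at a point $y'\neq w$, and $g(y')>\mu$. The lines $v_1v_2$ and $v_{m-1}v_m$ support the polygon of $C_s$. So $w$ lies in the two halfplanes that they bound in the definition of $E(\sigma)$, as does $y$, and therefore so does $y'$. Within these two halfplanes, the line $v_1v_m$ consists only of the segment $v_1v_m$. Thus $g(y')\le\mu$, a contradiction.
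\end{proof}

\begin{lemma}
\label{lem:level}
Let $h$ be a closed halfspace, and consider the pieces on one level of one cluster.
\begin{itemize}
\item[(a)] At most one of them satisfies $\sigma\subset h$ and $E(\sigma)\not\subset h$.
\item[(b)] At most four of them have an enclosure that meets both $h$ and its complement.
\end{itemize}
\end{lemma}

\begin{proof}
Write $h=\{g\le0\}$. A piece as in~(a) satisfies the hypothesis of Lemma~\ref{lem:extreme}, so it contains all maximizers of $g$ over the cluster. The pieces on a level are disjoint, which proves~(a).

The same argument with $-g$ shows that at most one piece avoids $h$ while its enclosure meets $h$. Any other piece counted in~(b) has vertices on both sides, so it contains an edge of the cluster with exactly one endpoint in $h$. A convex polygon has at most two such edges.
\end{proof}

\paragraph{The search structure.}
We maintain a set of \emph{active} pieces that partition the vertices of the current polytope. Initially these are the four vertices of $P_0$. The vertices of the enclosures of all active pieces are stored in a structure $\Q$ as in Lemma~\ref{lem:chan}. Each stored point has a pointer to its piece, and each piece has pointers to its stored points. To \emph{activate} or \emph{deactivate} a piece is to insert or delete these points. Part~3 of step $t$ activates the root piece of $C_t$.

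An active piece of $C_s$ is stored as its length and a pointer to the corner of its first vertex on face $s$. By Property~\ref{prop:cluster}, any of its vertices can be found by rank in the current tree of face $s$. Its enclosure and its children can therefore be computed in $O(\log n)$ time. The conflict query is answered by Procedure~\ref{proc:query}.

\begin{algorithm}[h]
\caption{Conflict query for $h_t$}
\label{proc:query}
\begin{algorithmic}[1]
\While{the point of $\Q$ that maximizes $g_t$ lies outside $h_t$}
  \State Let $\sigma$ be the piece of this point, and deactivate $\sigma$.
  \If{$E(\sigma)\cap h_t=\emptyset$}
    \State Report $\sigma$.
  \Else
    \State \emph{Split} $\sigma$: activate its two children.
  \EndIf
\EndWhile
\end{algorithmic}
\end{algorithm}

\begin{lemma}
\label{lem:query}
Procedure~\ref{proc:query} answers the conflict query, and afterwards the active pieces partition the vertices of $P_{t-1}$ that survive. It splits at most $4\lambda$ pieces of any one cluster.
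\end{lemma}

\begin{proof}
A piece is split only if its enclosure meets both $h_t$ and its complement. A piece with one vertex is therefore never split, so the procedure is well defined and terminates. Lemma~\ref{lem:level}b bounds the number of splits.

Throughout the procedure, the active and the reported pieces together partition the vertices of $P_{t-1}$. Every reported piece lies outside $h_t$. At termination, every active piece has its enclosure, and hence its vertices, in $h_t$.
\end{proof}

\section{Tracing a New Face}
\label{sec:tracing}

Suppose that the conflict query has reported $m_t\ge1$ paths, and let $z_t$ be the number of faces that vanish at step $t$. We show how to update the representation in time that depends on $m_t+z_t$ rather than on $|D_t|$.

First cut each reported path just after the top and just after the bottom of its face, if it contains them. By Property~\ref{prop:convex}a, this partitions $D_t$ into at most $3m_t$ paths that are monotone in height. We call them \emph{runs}. A vertex of a run that is not an endpoint is \emph{inner}. An inner vertex has one ascending and one descending edge in its run, and both lie on the face of the run. Its third edge is its \emph{spoke}. A dead edge that belongs to no run is a \emph{bridge}. A bridge may be the spoke of a vertex deep inside a run, so the bridges have to be searched for.

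\paragraph{Finding the bridges.}
\emph{Mark} the endpoints of all runs. Then, as long as some face with a marked vertex has not been examined, \emph{examine} it: find its bottom, and mark the bottom if it dies. A vertex marked in this way is the bottom of a vanishing face. Hence at most $6m_t+z_t$ vertices are marked, and the process takes $O((m_t+z_t)\log^2n)$ time.

\begin{lemma}
\label{lem:bridges}
When the process ends, the lower endpoint of every bridge is marked.
\end{lemma}

\begin{proof}
Suppose not. Among the bridges whose lower endpoint is unmarked, choose one, $e$, whose lower endpoint $u$ is highest. Since $u$ is unmarked, it is an inner vertex, and $e$ is its spoke. Let $f$ be the face that contains $e$ and the ascending run edge of $u$. Both edges of $f$ at $u$ ascend. So $u$ is the bottom of $f$, and $f$ vanishes. No vertex of $f$ is marked, because otherwise $f$ would have been examined and $u$ marked.

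All edges of $f$ are dead, and we claim that none of them other than $e$ is a bridge. The other edge at $u$ is a run edge. Each remaining edge has an unmarked lower endpoint that is higher than $u$, so by the choice of $e$ it is not a bridge.

Thus the boundary of $f$ without $e$ is a path of at least two run edges. Runs are vertex-disjoint, so this path lies in one run, namely the run of $u$. Two consecutive edges lie on only one common face, so $f$ is the face of that run. But then both run edges of $u$ lie on $f$, in addition to $e$. This is impossible, since $f$ has only two edges at $u$.
\end{proof}

Next, in a single pass, mark all dying neighbors of the vertices marked so far. There are still $O(m_t+z_t)$ marked vertices, and now both endpoints of every bridge are marked.

A maximal subpath of a run that has no marked vertex is a \emph{ribbon}. Each ribbon lies between two marked vertices of its run, so there are $O(m_t+z_t)$ ribbons. To list them, we find the cluster of each marked vertex as its face of largest index (Property~\ref{prop:cluster}), and sort the marked vertices by cluster and by rank on that face.

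\paragraph{Ribbons need no work.}
Let $u_1,\dots,u_r$ be a ribbon. The spoke of $u_j$ is neither a run edge nor a bridge, so it is crossed. Let $w_j$ be the vertex born on it. The spokes of $u_j$ and $u_{j+1}$ lie on a common face, namely the face across the edge $u_ju_{j+1}$ from the face of the run. By Property~\ref{prop:convex}c, the vertices $w_1,\dots,w_r$ form a path on face $t$.

The neighbors of $w_j$ along this path and along the spoke appear in the same cyclic order as those of $u_j$. We can therefore let the record of $u_j$ represent $w_j$, and keep all edges of the ribbon and all its spokes. The only difference is that face $t$ replaces the face of the run along one side of the path. This is the preserving operation of~\cite{ABIL}, applied to a whole ribbon at once.

\paragraph{Updating the graph.}
Face $t$ consists of one block of consecutive vertices for each ribbon, and of one vertex for each crossed edge at a marked vertex. To find their cyclic order, form an auxiliary plane graph from the dead and the crossed edges, in which each ribbon is replaced by a single vertex with a single spoke. This graph has size $O(m_t+z_t)$, and it can be read off from the marked vertices and the list of ribbons.

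Enter each crossed edge at its surviving endpoint, and follow the face on the left through dead edges until the next crossed edge. By Property~\ref{prop:convex}b and~c, this gives the successor on face $t$. Each side of an edge is followed at most once.

We now create a record on each crossed edge at a marked vertex, delete the marked vertices, and link the new records and the ribbons in cyclic order. The trees are updated as follows.
\begin{enumerate}
\item Delete the corners of the marked vertices. For a vertex born on a crossed edge at a marked vertex $v$, put its corners on the two old faces in the positions that the corners of $v$ had.
\item For each ribbon, split its corners out of the tree of the face of its run. They form one contiguous block.
\item Join these blocks and the third corners of the new records, in cyclic order, into the tree of face $t$. Discard empty trees.
\end{enumerate}

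To see that this is correct, consider an old face $f$ and a dying vertex $u$ of $f$. If $u$ is marked, its corner on $f$ is replaced by one corner for each crossed edge of $f$ at $u$. If $u$ is in a ribbon that runs along $f$, both edges of $f$ at $u$ are dead, and the corner is removed. Otherwise $f$ contains the spoke of $u$, and the corner remains and represents the vertex born on that spoke. Thus $f$ is left with its surviving vertices and one vertex for each of its crossed edges, in boundary order. The records and corners of surviving vertices keep their identity, so the pointers of the active pieces remain valid.

We have used $O(m_t+z_t)$ links, cuts, and tree operations. This proves the following.

\begin{lemma}
\label{lem:trace}
Given the answer to the conflict query, the representation of $P_{t-1}$ can be turned into that of $P_t$ in $O((m_t+z_t)\log^2n)$ time.
\end{lemma}

\section{Complexity Analysis}
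\label{sec:analysis}

The running time is governed by the total number $S$ of splits made by Procedure~\ref{proc:query} over all steps. We bound it in two ways.

\begin{theorem}
\label{thm:splits}
For every sequence of $n$ halfspaces,
\begin{itemize}
\item[(a)] $S=O(n^{3/2}\log^{1/2}n)$, and
\item[(b)] $S=O(K\log^3n)$.
\end{itemize}
\end{theorem}

The two parts are proved in Sections~\ref{sec:proofa} and~\ref{sec:proofb}. They give our main result.

\begin{theorem}
\label{thm:main}
The graphs of $P_1,\dots,P_n$ can be maintained explicitly, online and deterministically, in total time
\[
O\bigl(\min\{\,K\log^7 n,\ \ n^{3/2}\log^{9/2}n\,\}\bigr)
\]
and $O(n\log n)$ space. Between steps, the neighbors of a vertex are available in $O(1)$ time, and its faces and coordinates in $O(\log n)$ time. In particular, these bounds hold for the nearest-point and farthest-point Voronoi diagrams of $n$ points in the plane, for power diagrams, and for the dual graph of the convex hull of $n$ points in $\R^3$, in general position.
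\end{theorem}

\begin{proof}
Correctness follows from Lemmas~\ref{lem:query} and~\ref{lem:trace}. At most $4+n+2S$ pieces are ever activated, and each is deactivated at most once. Each step makes one query to $\Q$ per deactivation, and one more. The active pieces are disjoint sets of current vertices, so $\Q$ holds $O(n)$ points at any time. By Lemma~\ref{lem:chan}, the operations on $\Q$ take $O((n+S)\log^4n)$ time in total, which dominates the time to compute children and enclosures.

Every reported path is a deactivated piece, so $\sum_t m_t\le 4+n+2S$. A face vanishes at most once, so $\sum_t z_t\le n+4$. By Lemma~\ref{lem:trace}, tracing takes $O((n+S)\log^2n)$ time in total. The time bound now follows from Theorem~\ref{thm:splits} and $n\le K$. Apart from $\Q$, the algorithm uses $O(n)$ space.
\end{proof}

The algorithm does not need to know $n$ or $K$, so the bounds hold for every prefix of the sequence. The following theorem, proved in Section~\ref{sec:lower}, shows that the exponent $3/2$ cannot be improved even for Euclidean Voronoi diagrams.

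\begin{theorem}
\label{thm:lower}
There are sequences of $n$ points in general position in the plane whose nearest-point Voronoi diagrams have $K=\Omega(n^{3/2})$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:splits}a}
\label{sec:proofa}

Let $\tau=\sqrt{n\log n}$. Call a cluster \emph{large} at step $t$ if more than $\tau$ of its vertices are vertices of $P_{t-1}$. At most $(2n+4)/\tau$ clusters are large at any step. By Lemma~\ref{lem:query}, splits in large clusters number at most $n\cdot4\lambda(2n+4)/\tau$ in total.

Now consider the first step after its birth at which a cluster is not large. Its active pieces have at most $\tau$ vertices altogether. Every piece of the cluster that is split from then on is an internal node of the binary trees below these pieces. These trees have at most $\tau$ leaves, and hence at most $\tau$ internal nodes. Summing over the clusters gives
\[
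S\le n\tau+O(n^2\lambda/\tau)=O(n^{3/2}\log^{1/2}n).
\]

\subsection{Proof of Theorem~\ref{thm:splits}b}
\label{sec:proofb}

A \emph{loss} is a pair $(s,t)$ such that some vertex of $C_s$ dies at step $t$. Let $W$ be the number of losses. We bound $W$ in terms of $K$, and then $S$ in terms of $W$.

\paragraph{Counting the losses.}
A single step can cause many more than $k_t$ losses, because each preserved face may lose a vertex of its own cluster. The argument is therefore amortized.

\begin{lemma}
\label{lem:losses}
$W=O(K\log n)$.
\end{lemma}

\begin{proof}
Suppose first that $|D_t|\ge3$. A preserved face $s$ has exactly one dead edge. Let $\pi(s)$ be the face on the other side of this edge. If $\pi(s)$ were also preserved, the two endpoints of the edge would have no other dying neighbors, which contradicts Property~\ref{prop:convex}b. So $\pi(s)$ is changed.

Let $X_t$ be the set of preserved faces $s$ with $\pi(s)<s$. If $(s,t)$ is a loss, then face $s$ is changed or preserved. In the second case the dying vertex of $C_s$ lies on $\pi(s)$, so $s\in X_t$ by Property~\ref{prop:cluster}. If $|D_t|\le2$, put $X_t=\emptyset$. In both cases step $t$ has at most $2k_t+|X_t|$ losses. It remains to bound $\sum_t|X_t|$.

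Let $H_t$ be the dual graph of $P_t$. Its nodes are the faces, and an \emph{arc} joins two faces that share an edge. It is a simple planar graph. For the analysis only, we define an orientation of each $H_t$ with all out-degrees at most $6$. We orient $H_0$ arbitrarily. If $D_t=\emptyset$, nothing changes. Otherwise we proceed in two stages.

\emph{Stage 1.} Every arc of $H_t$ not incident to $t$ is an arc of $H_{t-1}$, and it keeps its direction. Suppose that $|D_t|\ge3$. For each preserved face $s$, the arc between $s$ and $\pi(s)$ disappears. If it was directed $s\to\pi(s)$, we direct the new arc $s\to t$. All other new arcs are directed away from $t$. No old node gains out-degree. The arcs that leave $t$ go to changed faces, or to preserved faces $s$ that had the arc $\pi(s)\to s$. There are at most $6k_t$ faces of the second kind, since each changed face had out-degree at most $6$. So $t$ has out-degree at most $7k_t$. If $|D_t|\le2$, face $t$ has at most four sides. We direct all its arcs away from it, and the same bound holds.

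\emph{Stage 2.} While $t$ has out-degree greater than $6$, reverse a shortest directed path from $t$ to a node of out-degree at most $5$. This lowers the out-degree of $t$ by one, raises that of the last node by one, and affects no other out-degree.

Such a path exists and has length at most $L=\log_2(n+4)$, by the argument of~\cite{BF}. Indeed, let $B_i$ be the set of nodes within directed distance $i$ of $t$. If all nodes of $B_i$ have out-degree at least $6$, then $B_{i+1}$ spans at least $6|B_i|$ arcs. By planarity it spans at most $3|B_{i+1}|$ arcs, so $|B_{i+1}|\ge2|B_i|$. This can happen at most $L$ times. Stage~2 thus makes at most $7k_tL$ arc reversals.

Call an arc \emph{backward} if it is directed from a larger index to a smaller one, and let $\Psi_t$ be the number of backward arcs of $H_t$. All but at most $6k_t$ faces $s\in X_t$ had the arc $s\to\pi(s)$. These arcs are distinct and backward, and they disappear. Stage~1 creates at most $7k_t$ backward arcs, namely those that leave $t$. Each reversal creates at most one. Hence
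\[
\Psi_t-\Psi_{t-1}\le-\bigl(|X_t|-6k_t\bigr)+7k_t+7k_tL .
\]
Since $\Psi_0\le6$ and $\Psi_n\ge0$, summing over $t$ gives $\sum_t|X_t|=O(K\log n)$.
\end{proof}

\paragraph{Counting the splits.}
A split of a piece $\sigma$ at step $t$ is \emph{idle} if $\sigma\subset h_t$. If a split of a piece of $C_s$ is not idle, then $(s,t)$ is a loss. By Lemma~\ref{lem:query}, at most $4\lambda W$ splits are not idle.

An idle split occurs when a plane passes between a piece and the boundary of its enclosure. One plane can do this in many clusters. However, over a period in which the pieces stay intact, the planes of the period and the planes of the clusters bound a polytope of linear size. Each idle split can be charged to an edge of such a polytope.

\begin{lemma}
\label{lem:idle}
There are $O((n+W)\log^2n)$ idle splits.
\end{lemma}

\begin{proof}
Let $T$ be the least power of two greater than $n+1$. A \emph{dyadic interval} is a subset of $\{0,\dots,T-1\}$ of the form $\{a2^b,\dots,(a+1)2^b-1\}$. Every dyadic interval $I$ other than the whole range has a \emph{parent} $I^+$ of twice its size. For a piece $\sigma$, let $d(\sigma)$ be the first step at which one of its vertices dies, or $n+1$ if there is no such step.

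A piece is split at most once. Suppose that a piece $\sigma$ of $C_s$ is split idly at step $t$. Then $s<t<d(\sigma)$. \emph{Assign} $\sigma$ to the largest dyadic interval $I$ that contains $t$ and lies strictly between $s$ and $d(\sigma)$. By maximality, $I^+$ contains $s$ or $d(\sigma)$.

Let $A_I$ be the set of indices $s$ such that some piece of $C_s$ is assigned to $I$. Call a pair $(s,u)$ with $1\le s\le n$ an \emph{event} if it is a loss, or $u=s$, or $u=n+1$. There are at most $W+2n$ events. Each $s\in A_I$ has an event $(s,u)$ with $u\in I^+$. A fixed $u$ lies in $I^+$ for at most $2\log_2T$ intervals $I$. Therefore
\begin{equation}
\label{eq:events}
\sum_I|A_I|\le2(W+2n)\log_2T .
\end{equation}

Fix $I$ with $A_I\neq\emptyset$, let $u$ be its largest element, and consider the polytope
\[
R=P_0\cap\bigcap_{j\in I\cup A_I}h_j .
\]
All indices in $I\cup A_I$ lie between $1$ and $u$, and $u\le n$, so $P_u\subseteq R$. Let $s\in A_I$. The vertices of a piece of $C_s$ assigned to $I$ are still vertices of $P_u$, and they lie on face $s$ of $P_u$. Hence $F_s=R\cap\partial h_s$ is a face of $R$, and it contains every piece of $C_s$ assigned to $I$. Different indices $s$ give different faces of $P_u$, and so different faces of $R$. The polytope $R$ has at most $|I|+|A_I|+4$ faces. By Euler's formula, the polygons $F_s$ have at most $6(|I|+|A_I|+4)$ edges in total.

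Let $\sigma$ be a piece of $C_s$ assigned to $I$, and let $t\in I$ be the step at which it is split. Then $E(\sigma)\not\subset h_t$, so $E(\sigma)\not\subset F_s$. The polygon $F_s$ is the intersection of $\partial h_s$ with one halfspace for each of its edges. One of these halfspaces contains $\sigma$ but not $E(\sigma)$, and we charge $\sigma$ to that edge of $F_s$. By Lemma~\ref{lem:level}a, an edge of $F_s$ is charged by at most one piece on each level of $C_s$. So at most $6\lambda(|I|+|A_I|+4)$ pieces are assigned to $I$.

Finally, sum over all $I$ with $A_I\neq\emptyset$. The sizes of all dyadic intervals add up to $O(n\log n)$. Together with~\eqref{eq:events}, this gives $O(\lambda(n+W)\log n)$ idle splits.
\end{proof}

By Lemmas~\ref{lem:losses} and~\ref{lem:idle},
\[
S\le4\lambda W+O((n+W)\log^2n)=O(K\log^3n),
\]
which proves Theorem~\ref{thm:splits}b.

\subsection{Proof of Theorem~\ref{thm:lower}}
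\label{sec:lower}

We place many points on a line and then repeat the following round. A few sites close to the line each become adjacent to a long stretch of it. Distant sites then take all these stretches back, a few edges at a time.

Let $r\ge2$. First insert the \emph{base points} $a_j=(j,0)$ for $0\le j\le8r^2$. Then perform $r$ rounds. In round $\ell=1,\dots,r$, put $\eta=(4r)^{2(\ell-r-2)}$ and insert
\[
p_i=(5ri+\tfrac12,\ \eta)\qquad\text{for }i=1,\dots,r,
\]
followed by
\[
q_d=(0,\ d^2/\eta)\qquad\text{for }d=2r-2,\ 2r-4,\ \dots,\ 2 .
\]
There are $O(r^2)$ sites in all. We have $\eta\le(4r)^{-4}$ throughout, and $\eta$ grows by a factor of $16r^2$ from one round to the next.

For a site $p=(x,y)$ with $y>0$, the circle through $a_j$, $a_{j+1}$ and $p$ has its center at ordinate
\[
\rho_j(p)=\frac{(x-j-\frac12)^2-\frac14+y^2}{2y}.
\]
All other base points lie strictly outside this circle. A site $p'$ above the line lies strictly inside it if $\rho_j(p')<\rho_j(p)$, and strictly outside it if $\rho_j(p')>\rho_j(p)$.

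Consider the moment before some $q_d$ is inserted. Fix $i$ and $e\in\{\pm(d+1),\pm(d+2)\}$, and let $j=5ri+e$. Then $3\le|e|\le2r$ and $0<j<8r^2$. Put $\varphi(p)=2\eta\rho_j(p)$, with the $\eta$ of the current round. The values of $\varphi$ are as follows.
\begin{itemize}
\item $\varphi(p_i)=e^2-\frac14+\eta^2$, so $(d+1)^2-\frac14<\varphi(p_i)<(d+2)^2\le4r^2$.
\item For $i'\neq i$ we have $\varphi(p_{i'})>\varphi(p_i)$, because $|5r(i'-i)-e|\ge3r>|e|$.
\item In the current round, $\varphi(q_{d'})=d'^2+\eta^2j(j+1)/d'^2$, which lies in $[d'^2,\,d'^2+\frac12)$. The sites $q_{d'}$ already present have $d'\ge d+2$, so $\varphi(q_{d'})>\varphi(p_i)$. The new site has $\varphi(q_d)<d^2+\frac12<\varphi(p_i)$.
\item In an earlier round, with parameter $\eta'\le\eta/(16r^2)$, a site close to the line has $\varphi\ge\frac34\,\eta/\eta'\ge12r^2$, and a distant site has $\varphi\ge4\eta/\eta'\ge64r^2$. Both exceed $\varphi(p_i)$.
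\end{itemize}
Thus the circle through $a_j$, $a_{j+1}$ and $p_i$ has all other present sites strictly outside, and has $q_d$ strictly inside. These finitely many strict conditions persist under a sufficiently small perturbation of all sites into general position.

The four values of $e$ give four vertices of the cell of $p_i$ that die when $q_d$ is inserted, so this cell is changed. This happens for $r$ cells, in each of $r-1$ steps, in each of $r$ rounds. Hence $K\ge r^2(r-1)$. Taking $r=\Theta(\sqrt n)$ and appending further sites to reach exactly $n$ proves the theorem.

\section{Discussion and Open Problems}
\label{sec:discussion}

We have shown that the graph of a Voronoi diagram can be maintained under arbitrary insertions in polylogarithmic amortized time per necessary change. In the worst case this is $\sqrt n$ per insertion, up to logarithmic factors, and no algorithm can do polynomially better.

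We do not expect the logarithmic factors to be tight. In the bound $O(K\log^7n)$, four of them come from deletions in Chan's structure, two from Lemma~\ref{lem:idle}, and one from Lemma~\ref{lem:losses}. Any faster structure for extreme-point queries improves both of our upper bounds directly. Our bounds are amortized, and it is open whether every single step can be performed in $O(k_t\operatorname{polylog}n)$ time.

If sites can also be deleted, each update may require linearly many links and cuts~\cite{AIKLZ}. An output-sensitive algorithm might still exist, but our method does not give one, because the vertices that a deletion creates do not lie on one face. It would also be interesting to extend the result to diagrams with curved edges, such as abstract Voronoi diagrams. The bound on the number of changes applies to every insertion that is a flarb~\cite{ABIL}, whereas our enclosures rely on convexity.

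\end{document}
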